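\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent {\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}

\title{A short proof of the co-degree theorem for perfect matchings in $k$-partite $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-partite $k$-graph whose classes have size $n$ and whose minimum co-degree is at least $\lfloor n/2\rfloor$. Lu, Wang, and Yu proved that, for $k\ge 3$ and large $n$, only a parity obstruction can prevent $H$ from having a perfect matching. We give a short proof of their theorem which uses nothing beyond Hall's theorem and Azuma's inequality. It needs no absorbing structure, no almost perfect matching, and no separate treatment of nearly extremal hypergraphs.
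\end{abstract}

\section{Introduction}

Write $[k]:=\{1,\ldots,k\}$. A {\it $k$-partite $k$-graph} $H$ has a vertex set $V(H)$, divided into {\it partition classes} $V_1,\ldots,V_k$, and a set $E(H)$ of {\it edges}, each formed by one vertex from every class. We write $H\subseteq H'$ if $V(H)\subseteq V(H')$ and $E(H)\subseteq E(H')$. A {\it matching} is a set of disjoint edges, and it is {\it perfect} if it covers $V(H)$.

A set of vertices is {\it legal} if no two of them are in the same class. The {\it neighborhood} of a legal $(k-1)$-set $p$ is
$$N(p):=\{v\in V(H): p\cup\{v\}\in E(H)\},$$
a subset of the class that $p$ misses. The least value of $|N(p)|$ is the {\it minimum co-degree} $\delta_{k-1}(H)$.

For $k$-uniform hypergraphs with no partite structure, the exact co-degree threshold for perfect matchings is due to R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS09}. In the partite setting, with classes of size $n$, K\"uhn and Osthus \cite{KO06} proved that co-degree $n/2+\sqrt{2n\log n}$ suffices when $n$ is large. Aharoni, Georgakopoulos, and Spr\"ussel \cite{AGS09} showed by a short exchange argument that any co-degree greater than $n/2$ suffices. Co-degree $n/2$ does not always suffice, and this led to the following question.

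\begin{ques}[R\"odl and Ruci\'nski \cite{RR10}]\label{question}
Suppose that $k\ge 3$, that $n$ is large, and that $k$ is even or $n\not\equiv 2\pmod 4$. Must a $k$-partite $k$-graph with classes of size $n$ and minimum co-degree at least $n/2$ have a perfect matching?
\end{ques}

The excluded values come from a parity construction. Take classes $V_1,\ldots,V_k$ of size $n$ and a set $D$ with $|D\cap V_i|=d_i$ for $i\in[k]$. Let $H_0(d_1,\ldots,d_k;k,n)$ have as its edges all legal $k$-sets $e$ for which $|e\cap D|$ is even, and abbreviate this to $H_0(k,n)$ when every $d_i$ is $\lfloor n/2\rfloor$. Any matching covers an even number of vertices of $D$, so none is perfect if $d_1+\cdots+d_k$ is odd. Lu, Wang, and Yu answered Question~\ref{question} affirmatively by showing that there is no other obstruction.

\begin{theorem}[Lu, Wang, and Yu \cite{LWY19}]\label{main}
Let $k\ge 3$ and let $n$ be sufficiently large. A $k$-partite $k$-graph $H$ with classes of size $n$ and $\delta_{k-1}(H)\ge\lfloor n/2\rfloor$ fails to have a perfect matching exactly when one of the following holds:
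\begin{itemize}
\item[$(i)$] $H\cong H_0(k,n)$, where $k$ is odd and $n\equiv 2\pmod 4$;
\item[$(ii)$] $n$ is odd and $H\subseteq H_0(d_1,\ldots,d_k;k,n)$ for some $d_1,\ldots,d_k\in\{(n-1)/2,(n+1)/2\}$ with an odd sum.
\end{itemize}
\end{theorem}

The proof in \cite{LWY19}, which is the only earlier one we know, has two cases. If $H$ is close to $H_0(k,n)$, a perfect matching is built in several stages. Otherwise the absorbing method of \cite{RRS09} is combined with a theorem on almost perfect matchings from \cite{HZZ20,LWY18}. We derive Theorem~\ref{main} instead from the next statement, which we prove directly. The constants have not been optimized.

\begin{theorem}\label{parity}
Let $k\ge 3$ and $n\ge 10^{10}k$. Let $H$ be a $k$-partite $k$-graph with classes $V_1,\ldots,V_k$ of size $n$ and with $\delta:=\delta_{k-1}(H)\ge 0.4999n$. If $H$ has no perfect matching, then there is a set $D\subseteq V(H)$ of odd size such that $|e\cap D|$ is even for all $e\in E(H)$, and $\delta\le |D\cap V_i|\le n-\delta$ for all $i\in[k]$.
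\end{theorem}

The arguments of \cite{LWY19} give such a conclusion when $\delta\ge(1/2-1/\log n)n$ and $n$ is large in terms of $k$. For results of this type without a partite structure, see Keevash, Knox, and Mycroft \cite{KKM15}.

Our starting point is that of K\"uhn and Osthus \cite{KO06}: group the vertices outside $V_1$ at random into legal $(k-1)$-sets, and try to match these sets with $V_1$. If $H$ has no perfect matching, then every grouping violates Hall's condition. We alter the grouping by exchanging two vertices at a time, which forces the violation to jump from one half of $V_1$ to the other. The two violations on either side of the jump are disjoint, and they are so large that they leave nothing uncovered. This yields the exact structure of $H$, with no exceptional vertices to repair. Local exchanges are also the tool of \cite{AGS09}, and comparing two violations through their unions and intersections is a standard device of matching theory \cite{LP86}.

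Section 2 carries out this argument. In Section 3 we use it to construct the set $D$, and in Section 4 we deduce Theorem~\ref{main}.

\section{Hypergraphs with no perfect matching}

Throughout Sections 2 and 3, $H$ satisfies the hypotheses of Theorem~\ref{parity} and has no perfect matching.

A {\it frame} is a partition of $V(H)-V_1$ into $n$ legal $(k-1)$-sets, called its {\it members}. For a member $p$ and a vertex $y\in V_2$, let $p^y:=(p-V_2)\cup\{y\}$. For a frame $P$ and vertices $x\in V_1$, $y\in V_2$, define
$$d_P(x):=|\{p\in P: x\in N(p)\}|,\qquad d_P(x,y):=|\{p\in P: x\in N(p^y)\}|.$$
We call $P$ {\it $c$-good} if all these $n+n^2$ numbers are at least $cn$.

To find a good frame we use Azuma's inequality (see \cite[Chapter 7]{AS}): if $Z_0,\ldots,Z_n$ is a martingale with $|Z_j-Z_{j-1}|\le 2$ for all $j$, then $\mathbb{P}[Z_n\le Z_0-\lambda]\le e^{-\lambda^2/(8n)}$ for $\lambda>0$.

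\begin{lemma}\label{random}
There is a $0.4995$-good frame.
\end{lemma}

\pf Partition $V_2\cup\cdots\cup V_{k-1}$ into legal $(k-2)$-sets $f_1,\ldots,f_n$. Let $v_1,\ldots,v_n$ be a uniformly random ordering of $V_k$, and let $R:=\{f_j\cup\{v_j\}:j\in[n]\}$. Each of the numbers $d_R(x)$ and $d_R(x,y)$ has the form $Z=|\{j:v_j\in U_j\}|$, where $U_j$ is $N(f_j\cup\{x\})$ or $N((f_j-V_2)\cup\{x,y\})$, respectively. Since $|U_j|\ge\delta$, we have $\mathbb{E}Z\ge 0.4999n$.

Transposing two terms of the ordering changes $Z$ by at most 2, so the martingale $Z_j:=\mathbb{E}[Z\mid v_1,\ldots,v_j]$ has steps of size at most 2. Hence $\mathbb{P}[Z<0.4995n]\le e^{-2\cdot 10^{-8}n}$. This is less than $1/(n+n^2)$, and the union bound completes the proof. \qed

\medskip

The next lemma is the heart of the proof.

\begin{lemma}\label{split}
Let $P_0$ be a $0.499$-good frame and let $q\in P_0$. Then there exist a frame $P$ with $q\in P$ and $|P_0-P|\le 0.02n$, and a partition of $V_1$ into nonempty sets $A$ and $B$, such that $N(p)\subseteq A$ for exactly $|A|+1$ members $p\in P$, and $N(p)\subseteq B$ for the remaining members.
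\end{lemma}

\pf A {\it Hall pair} of a frame $P$ is a pair $(S,T)$ with $S\subseteq P$ and $T\subseteq V_1$ such that
$$|S|+|T|=n+1\quad\mbox{and}\quad N(p)\cap T=\emptyset\ \mbox{ for all }p\in S.$$
Distinct representatives of the sets $N(p)$, $p\in P$, would give a perfect matching of $H$. So, by Hall's theorem, every frame has a Hall pair $(S,T)$. Both $S$ and $T$ are nonempty. As $T$ avoids a neighborhood, and $d_P(x)\le n-|S|$ for $x\in T$, we have
\begin{equation}\label{sizes}
|S|\ge 0.499n\quad\mbox{and}\quad d_P(x)<|T|\le 0.501n\ \mbox{ for all }x\in T.
\end{equation}

To {\it switch} two members of a frame is to exchange their vertices in $V_2$. A switch changes each $d_P(x)$ by at most 2 and leaves each $d_P(x,y)$ unchanged. Fix a Hall pair $(S_0,T_0)$ of $P_0$, and define
$$w(p):=\frac{|N(p)\cap T_0|}{|T_0|},\qquad w(P):=\sum_{p\in P}w(p)=\frac{1}{|T_0|}\sum_{x\in T_0}d_P(x).$$
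Let $t:=\lfloor n/100\rfloor$. If $P$ is obtained from $P_0$ by at most $t$ switches, then (\ref{sizes}) and the goodness of $P_0$ give
\begin{equation}\label{degrees}
d_P(x)\ge 0.479n\ \mbox{ for }x\in V_1,\qquad d_P(x)\le 0.521n\ \mbox{ for }x\in T_0.
\end{equation}

\medskip

{\it Claim 1.} There are frames $P_1,\ldots,P_t$ containing $q$ such that, for $0\le i<t$, the frame $P_{i+1}$ is obtained from $P_i$ by one switch and $w(P_{i+1})\ge w(P_i)+0.4$.

Suppose that $P_i$ has been found and $i<t$. Since $|S_0|>2t+1$, there is a member $p\in S_0\cap P_i$ other than $q$. Note that $w(p)=0$. For $r\in P_i$, let $z(r)$ be the vertex of $r$ in $V_2$, and put $y:=z(p)$. Switching $p$ with another member $r$ increases $w(P_i)$ by
$$g(r):=w(p^{z(r)})+w(r^y)-w(r).$$
The same formula gives $g(p)=0$. As $r$ runs through $P_i$, the vertex $z(r)$ runs through $V_2$. Thus, by (\ref{degrees}),
\begin{align*}
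\sum_{r\in P_i}g(r)&=\frac{1}{|T_0|}\sum_{x\in T_0}\Big(\big|N\big((p-\{y\})\cup\{x\}\big)\big|+d_{P_i}(x,y)-d_{P_i}(x)\Big)\\
&\ge 0.499n+0.499n-0.521n=0.477n.
\end{align*}
Since $g(p)=0$ and $g(q)\le 2$, some $r\in P_i-\{p,q\}$ has $g(r)\ge 0.4$. Switch $p$ with this $r$ to obtain $P_{i+1}$. $\Box$

\medskip

For each $i\in[t]$, choose any Hall pair $(S_i,T_i)$ of $P_i$. By (\ref{sizes}) and (\ref{degrees}), $|T_i|\ge 0.479n$ for $0\le i\le t$.

\medskip

{\it Claim 2.} If $S_i\cap S_j\ne\emptyset$ or $T_i\cap T_j\neq\emptyset$, then $|T_i\cup T_j|\le 0.501n$.

If there is $p\in S_i\cap S_j$, then $T_i\cup T_j$ avoids $N(p)$, and the bound follows. So suppose that $S_i\cap S_j=\emptyset$ and $x\in T_i\cap T_j$. Then $S_i$, $S_j$, and $\{p\in P_0:x\in N(p)\}$ are pairwise disjoint, and each has size at least $0.499n$. This is impossible, as all three lie in $P_0\cup\cdots\cup P_t$, which has size at most $n+2t\le 1.02n$. $\Box$

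\medskip

In particular, since $|T_i|\ge 0.479n$,
\begin{equation}\label{close}
\mbox{if $T_i$ meets $T_0$, then }\ |T_0-T_i|\le 0.022n\le |T_0|/20.
\end{equation}

\medskip

{\it Claim 3.} $T_t\cap T_0=\emptyset$.

Suppose not. We have $d_{P_t}(x)\le 0.501n$ for $x\in T_0\cap T_t$ by (\ref{sizes}), and $d_{P_t}(x)\le 0.521n$ for $x\in T_0-T_t$ by (\ref{degrees}). Averaging over $T_0$ and using (\ref{close}), we get $w(P_t)\le 0.501n+0.02n/20=0.502n$. But Claim 1 gives $w(P_t)\ge 0.499n+0.4t>0.502n$. $\Box$

\medskip

By Claim 3, there is $i<t$ such that $T_i$ meets $T_0$ and $T_{i+1}$ does not. By (\ref{close}),
$$|T_i\cup T_{i+1}|\ge|T_i\cap T_0|+|T_{i+1}|\ge 0.457n+0.479n>0.501n.$$
So Claim 2 shows that $S_i\cap S_{i+1}=\emptyset$ and $T_i\cap T_{i+1}=\emptyset$. Therefore
$$2(n+1)=|S_i\cup S_{i+1}|+|T_i\cup T_{i+1}|\le|P_i\cup P_{i+1}|+|V_1|\le (n+2)+n.$$
Equality must hold throughout, so $S_i\cup S_{i+1}=P_i\cup P_{i+1}$ and $T_i\cup T_{i+1}=V_1$.

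Take $P:=P_i$, $A:=T_{i+1}$, and $B:=T_i$. The members in $S_i$ have their neighborhoods in $A$, and their number is $n+1-|B|=|A|+1$. All other members of $P$ are in $S_{i+1}$, so their neighborhoods are in $B$. \qed

\section{Hypergraphs with a parity obstruction}

We first show that the partition in Lemma~\ref{split} can be chosen independently of $q$.

\begin{lemma}\label{global}
There is a partition of $V_1$ into two nonempty parts $A$ and $B$ such that
\begin{itemize}
\item[$(i)$] for every legal $(k-1)$-set $q$ missing $V_1$, $N(q)$ lies within one part, and
\item[$(ii)$] some frame has exactly $|A|+1$ members $p$ with $N(p)\subseteq A$.
\end{itemize}
\end{lemma}

\pf Fix a frame $R$ as in Lemma~\ref{random}. Given $q$, regroup the vertices of the at most $k-1$ members of $R$ that meet $q$, so that $q$ becomes a member. The new frame is $0.499$-good, since $k\le 0.0005n$. Applying Lemma~\ref{split} to it, we obtain a frame $P_q$ with $q\in P_q$ and $|R-P_q|\le 0.02n+k$, together with a partition $\{A_q,B_q\}$ of $V_1$. It suffices to show that $\{A_q,B_q\}=\{A_{q'},B_{q'}\}$ for all $q$ and $q'$.

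Let $C$ be a nonempty cell of the common refinement of these two partitions, and let $x\in C$. As $d_R(x)>2(0.02n+k)$, some $p\in R\cap P_q\cap P_{q'}$ has $x\in N(p)$. Neither partition divides $N(p)$, so $N(p)\subseteq C$ and $|C|>n/3$. Thus the refinement has at most two nonempty cells, and the two partitions coincide. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{parity}.} The hypotheses are symmetric in the classes, so Lemma~\ref{global} gives a partition $\{A_i,B_i\}$ of each $V_i$ such that every neighborhood in $V_i$ lies within one part. Every vertex belongs to an edge, so each part contains a neighborhood. Hence each part has size at least $\delta$ and at most $n-\delta$. Since $n-\delta<2\delta$, two neighborhoods in the same part always intersect. Put $D:=A_1\cup\cdots\cup A_k$.

\medskip

{\it Claim.} $|e\cap D|\equiv|e'\cap D|\pmod 2$ for all $e,e'\in E(H)$.

First suppose that $e=f\cup\{x,y\}$ and $e'=f\cup\{x',y'\}$, where $x,x'\in V_1$ and $y,y'\in V_i$ for some $i\ne 1$. If $x$ and $x'$ are in the same part of $V_1$, then this part contains $N(f\cup\{y\})$ and $N(f\cup\{y'\})$, which therefore share a vertex $u$. Then $y,y'\in N(f\cup\{u\})$, so $y$ and $y'$ are in the same part of $V_i$. The converse holds by symmetry, and so the two parities agree.

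Any edge $e$ can be turned into any edge $e'$ by $k-1$ changes of this kind. For $i=2,\ldots,k$ in turn, replace the vertex in $V_i$ by that of $e'$, and choose a vertex of $V_1$ that completes an edge; at the last step, choose the one in $e'$. $\Box$

\medskip

Exchanging the names of $A_2$ and $B_2$ if necessary, we may assume that every edge meets $D$ in an even number of vertices. Let $P$ be the frame given by Lemma~\ref{global}$(ii)$ for $V_1$. A member $p\in P$ has $N(p)\subseteq A_1$ precisely when $|p\cap D|$ is odd. Therefore
$$|D|=|A_1|+\sum_{p\in P}|p\cap D|\equiv|A_1|+(|A_1|+1)\equiv 1\pmod 2,$$
as required. \qed

\section{Conclusion}

\noindent{\bf Proof of Theorem~\ref{main}.} Let $n\ge 10^{10}k$. In both $(i)$ and $(ii)$, $H$ is contained in a copy of some $H_0(d_1,\ldots,d_k;k,n)$ with $d_1+\cdots+d_k$ odd, so $H$ has no perfect matching.

Conversely, suppose that $H$ has no perfect matching. Take $D$ from Theorem~\ref{parity} and let $d_i:=|D\cap V_i|$. Then $H\subseteq H_0(d_1,\ldots,d_k;k,n)$, the sum of the $d_i$ is odd, and $\lfloor n/2\rfloor\le d_i\le\lceil n/2\rceil$ for $i\in[k]$. For odd $n$, this is $(ii)$. For even $n$, every $d_i$ equals $n/2$ and $kn/2$ is odd, so $k$ is odd and $n\equiv 2\pmod 4$. Every neighborhood in $H_0(k,n)$ then has size exactly $n/2$, so the co-degree condition forces $H$ to contain all edges of $H_0(k,n)$. This gives $(i)$. \qed

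\begin{thebibliography}{99}

\bibitem{AGS09} R. Aharoni, A. Georgakopoulos, and P. Spr\"ussel, Perfect matchings in $r$-partite $r$-graphs, {\it European J. Combin.} {\bf 30} (2009), 39--42.

\bibitem{AS} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{HZZ20} J. Han, C. Zang, and Y. Zhao, Matchings in $k$-partite $k$-uniform hypergraphs, {\it J. Graph Theory} {\bf 95} (2020); arXiv:1611.00290.

\bibitem{KKM15} P. Keevash, F. Knox, and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, {\it Adv. Math.} {\bf 269} (2015), 265--334.

\bibitem{KO06} D. K\"uhn and D. Osthus, Matchings in hypergraphs of large minimum degree, {\it J. Graph Theory} {\bf 51} (2006), 269--280.

\bibitem{LP86} L. Lov\'asz and M. D. Plummer, {\it Matching Theory}, North-Holland, 1986.

\bibitem{LWY18} H. Lu, Y. Wang, and X. Yu, Almost perfect matchings in $k$-partite $k$-graphs, {\it SIAM J. Discrete Math.} {\bf 32} (2018); arXiv:1608.04838.

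\bibitem{LWY19} H. Lu, Y. Wang, and X. Yu, Minimum co-degree condition for perfect matchings in $k$-partite $k$-graphs, {\it J. Graph Theory} {\bf 92} (2019); arXiv:1711.08185.

\bibitem{RR10} V. R\"odl and A. Ruci\'nski, Dirac-type questions for hypergraphs -- a survey (or more problems for Endre to solve), in {\it An Irregular Mind}, Bolyai Soc. Math. Stud. {\bf 21} (2010), 561--590.

\bibitem{RRS09} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, {\it J. Combin. Theory Ser. A} {\bf 116} (2009), 613--636.

\end{thebibliography}

\end{document}
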